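\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbf R}
\def\P{\mathbf P}
\def\Q{\mathbf Q}
\def\E{\mathbf E}
\def\sO{\mathscr O}
\def\sD{\mathscr D}
\def\sE{\mathscr E}
\def\bz{\mathbf z}
\def\st{\mathsf t}

\begin{document}

\title[Explosion of kinetic Fleming-Viot systems]{Explosion of Fleming-Viot systems for kinetic processes killed at the boundary of a position domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the non-explosion problem for the Fleming-Viot particle system driven by the kinetic Langevin process, a system used in molecular dynamics to sample quasi-stationary distributions. The answer is negative. In every bounded position domain which is convex or of class $\mathcal C^2$, for every number $N\ge2$ of particles and every initial configuration, infinitely many jumps occur in finite time almost surely. In convex domains the mean explosion time grows exponentially in $N$. For the generalized Langevin and Nos\'e-Hoover processes, singular potentials included, one Lipschitz piece of boundary suffices for explosion to have positive probability. None of these systems has a stationary distribution.
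\end{abstract}

\maketitle

\section{Setting and main results}

\subsection{Introduction}

\subsubsection{Purpose of this work}
The positions and velocities of a molecular system coupled to a heat bath are commonly evolved with the kinetic Langevin equation
\begin{equation}\label{eq.K}
dx_t=v_t\,dt,\qquad dv_t=b(x_t)\,dt-\gamma v_t\,dt+\sqrt2\,dB_t ,
\end{equation}
where $b$ is the force field and $\gamma\ge0$ the friction. The position may stay for a long time in a region $\sO\subset\R^d$. The local equilibrium reached there is the quasi-stationary distribution of the process killed when it leaves $\sD=\sO\times\R^d$. This distribution was constructed in \cite{LRR,GNW} for smooth domains. Guillin, Lu, Nectoux and Wu \cite{GLNW} removed all regularity assumptions on $\partial\sO$, and also treated the generalized Langevin and Nos\'e-Hoover processes.

The quasi-stationary distribution is not explicit. It is usually sampled with the Fleming-Viot system \cite{BHIM,BHM}, which is a step of the generalized parallel replica algorithm \cite{BLS,HL}. One runs $N\ge2$ independent copies of the process. When a copy leaves $\sD$, it jumps to the current state of one of the other $N-1$ copies, chosen uniformly. If $\tau_k$ denotes the time of the $k$-th jump, this defines the system up to
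$$\tau_\infty=\lim_{k\to\infty}\tau_k .$$
The system \emph{explodes} when $\tau_\infty<\infty$. Non-explosion is a standing hypothesis of the general approximation theorem \cite{Vil14} and of the central limit theorem \cite{CDGR}, and the existence of a stationary distribution presupposes it.

The available criteria for non-explosion \cite{Lobus,BBF,GK,Vil11,Vil14} need a noise which acts across the boundary. In \eqref{eq.K} the noise does not act on the position. To our knowledge, whether the system explodes has not been decided for any $N$, even when $\sO$ is an interval. This question, which is not considered in \cite{GLNW}, is the subject of this work.

\subsubsection{Contributions}
We prove the following.
\begin{enumerate}
\item[$\mathbf a$.] For a class of kinetic processes containing those of \cite{GLNW}, explosion has positive probability for every $N\ge2$, provided $\partial\sO$ contains one piece of Lipschitz graph. The rest of the boundary is arbitrary (Theorem~\ref{th.1}).
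\item[$\mathbf b$.] For \eqref{eq.K} in a bounded domain which is convex or $\mathcal C^2$, explosion is almost sure (Theorem~\ref{th.2}).
\item[$\mathbf c$.] In a convex domain the mean explosion time is at most $e^{CN}$. This order is sharp: in any bounded domain, the system approximates the quasi-stationary distribution during a time $e^{cN}$ (Theorem~\ref{th.3}).
\end{enumerate}

\subsubsection{On the approach}
Two copies of a particle which is due to hit the boundary in a short time $t$ hit it within about $t^{3/2}$ of each other. Rebirth thus gains very little time. The difficulty is that infinitely many rebirths, which favour the slowest particles, might reverse the velocity of the whole population.

Our argument bears some resemblance to the \emph{energy splitting} of \cite[Section 2.1.1]{GLNW}. There, the law of the process is split according to whether the trajectory has remained at low energy. On the low energy part the coefficients are bounded and the position needs a definite time to reach the boundary, whatever its shape. The other part has small probability.

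We split according to the size of the noise, at all scales and along all ancestral lines. The life of a line is cut into dyadic windows whose lengths are comparable to its remaining lifetime. If the noise stays below a threshold in a window, then the line cannot die in it. The particles sharing a window therefore branch without any selection. An elementary inequality shows that all of them respect the threshold with probability at least $p^N$, where $p$ is the probability for one particle, whatever the branching times. The product of these numbers $p$ over all dyadic windows is positive, which yields explosion with probability at least $e^{-CN}$.

For $\mathcal C^2$ domains a second splitting is needed. We show that a population with high speed $R$ either slows down, or enters a boundary layer of time scale $R^{-4}$ in which the curvature no longer matters.

\subsubsection{Related results}
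For Brownian particles, non-explosion holds under an interior ball condition \cite{Lobus} and in Lipschitz domains with small Lipschitz constant \cite{BBF}; see \cite{GK,Vil11,Vil14} for elliptic diffusions. Estimates which are uniform in time are obtained in \cite{JM,CCJS}. Kwa\'snicki \cite{Kw} proved that two particles driven by a symmetric Hunt process with finite reference measure do not explode, for almost every initial configuration.

In the other direction, an explosive Markov process is given in \cite{BBF}. Bieniek, Burdzy and Pal \cite{BBP} obtained explosion for one-dimensional diffusions whose drift blows up at the boundary; see also \cite{KL}. Lin and Lu \cite{LL} recently constructed, for each $N\ge3$, a bounded domain of $\R^3$ in which the Brownian system explodes with positive probability. These are the closest earlier results. They rest on a singular drift or on a domain built for the purpose. Here explosion occurs with smooth coefficients, in a ball, and for all $N\ge2$ at once.

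The weight $(1-1/N)^{J_t}$ used below, where $J_t$ is the number of jumps, is the classical one of Feynman-Kac particle methods \cite{DM,Vil14,CDGR}. Lemma~\ref{le.conc} is an exponential form of the martingale estimate of \cite{Vil14}, which we use only as a tool.

\subsubsection{Notation}
Let $d\ge1$, $m\ge0$, let $\sO_*\subset\R^d$ be open, and set $\sE=\sO_*\times\R^d\times\R^m$. A \emph{kinetic process} is a solution $Z_t=(x_t,v_t,w_t)$ to
\begin{equation}\label{eq.gen}
dx_t=v_t\,dt,\qquad d(v_t,w_t)=F(Z_t)\,dt+\Sigma\,dB_t ,
\end{equation}
where $F:\sE\to\R^{d+m}$ is locally Lipschitz, $\Sigma$ is a constant matrix and $B$ is a standard Brownian motion in $\R^q$. We assume that $Z$ almost surely stays in $\sE$ for all times, and we denote its semigroup by $P_t$.

Let $\sO$ be a domain (a nonempty connected open set) contained in $\sO_*$. We set
$$\sD=\sO\times\R^{d+m},\qquad \sigma=\inf\{t\ge0:\,x_t\notin\sO\},\qquad P_t^{\sD}f(z)=\E_z[f(Z_t)\mathbf 1_{t<\sigma}].$$
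We use the following two conditions.
\begin{enumerate}
\item[\textbf{(H1)}] For every $t>0$, $P_t$ is strong Feller.
\item[\textbf{(H2)}] For every compact set $K\subset\sD$ and every nonempty open set $A\subset\sD$, there exists $T>0$ such that $P_T^{\sD}(z,A)>0$ for all $z\in K$.
\end{enumerate}
Under \textbf{(H1)} two particles never die at the same time (Lemma~\ref{le.atom}), so the Fleming-Viot system $(Z^1_t,\dots,Z^N_t)$ is well defined for $t<\tau_\infty$. Its law when started at $\bz=(z_1,\dots,z_N)\in\sD^N$ is $\P_{\bz}$. We set $\tau_0=0$ and
$$\eta_t=\frac1N\sum_{i=1}^N\delta_{Z_t^i},\qquad J_t=\#\{k\ge1:\tau_k\le t\},\qquad \zeta_t=\Big(1-\frac1N\Big)^{J_t}.$$

\subsection{Explosion for general kinetic processes}
Our only geometric assumption concerns a neighborhood of one boundary point.
\medskip

\noindent
\textbf{Assumption [$\sO${\tiny lip}]}. \textit{In some orthonormal coordinates $x=(x',x_d)$ centered at a point of $\sO_*\cap\partial\sO$, there exist $r>0$ and a Lipschitz function $\Gamma$ with $\Gamma(0)=0$ such that, for $|x|<r$: $x\in\sO$ if $x_d<\Gamma(x')$, and $x\notin\sO$ if $x_d=\Gamma(x')$.}

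\begin{thm}\label{th.1}
Assume \textbf{\upshape(H1)}, \textbf{\upshape(H2)} and {\rm\textbf{[$\sO${\tiny lip}]}}. For every compact set $K\subset\sD$ there exist $T,c,C>0$ such that
\begin{equation}\label{eq.th1}
e^{-CN}\le\P_{\bz}[\tau_\infty\le T]\le2e^{-cN},\qquad\forall N\ge2,\ \forall\bz\in K^N .
\end{equation}
Moreover, for every $N\ge2$:
\begin{enumerate}
\item[i)] Explosion has positive probability from every initial configuration, and the system has no stationary distribution.
\item[ii)] Almost surely on $\{\tau_\infty=\infty\}$, the configuration eventually leaves every compact subset of $\sD^N$ for good.
\end{enumerate}
\end{thm}

\noindent
\textbf{Comments on Theorem~\ref{th.1}}.
\begin{enumerate}
\item[\textbf-] Let $V$ be a potential which is finite exactly on a domain $\sO_*$, has a locally Lipschitz gradient and relatively compact sublevel sets there, and satisfies $|\nabla V|\to\infty$ as $V\to\infty$. Lennard-Jones and Coulomb interactions are allowed. Suppose $\sO_*\setminus\overline{\sO}\ne\emptyset$. Then \textbf{(H1)} and \textbf{(H2)} hold for the generalized Langevin process ($\alpha,\lambda>0$, $\gamma\ge0$)
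$$\qquad dv_t=(-\nabla V(x_t)-\gamma v_t+\lambda w_t)dt+\sqrt{2\gamma}\,dB^1_t,\quad dw_t=-(\alpha w_t+\lambda v_t)dt+\sqrt{2\alpha}\,dB^2_t,$$
and for the Nos\'e-Hoover process ($\gamma>0$)
$$\qquad dv_t=(-\nabla V(x_t)-\gamma v_t-w_tv_t)dt+\sqrt{2\gamma}\,dB_t,\qquad dw_t=(|v_t|^2-d)dt .$$
See \cite[Proposition 3.1, Theorem 4.1, Proposition 4.2]{GLNW}. The proofs there give the strong Feller property for every $t>0$. For the Nos\'e-Hoover process, the description of the support given in the last of these proofs shows that $T$ can be chosen uniformly on compact sets.
\item[\textbf-] Assumption \textbf{[$\sO${\tiny lip}]} holds for convex sets and for $\mathcal C^1$ domains with nonempty boundary in $\sO_*$. It holds for the basin of attraction of a local minimum of a smooth Morse function as soon as an unstable branch of an index one saddle point descends to this minimum. The graph is then the local stable manifold of the saddle point.
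\end{enumerate}

\subsection{The explosion time for the kinetic Langevin process}
We now consider \eqref{eq.K} under the following assumption.
\medskip

\noindent
\textbf{Assumption [$b${\tiny lip}]}. \textit{The domain $\sO$ is bounded and $b$ is Lipschitz on $\overline{\sO}$.}
\medskip

We extend $b$ to a bounded Lipschitz field on $\sO_*=\R^d$. Then \textbf{(H1)} and \textbf{(H2)} hold, see \cite[Section 5.1]{GLNW}.

\begin{thm}\label{th.2}
Assume {\rm\textbf{[$b${\tiny lip}]}}, and that $\sO$ is convex or has a $\mathcal C^2$ boundary. Then, for every $N\ge2$, there exists $\epsilon_N>0$ such that
$$\sup_{\bz\in\sD^N}\E_{\bz}\big[e^{\epsilon_N\tau_\infty}\big]<\infty .$$
In particular, the system explodes almost surely. If $\sO$ is convex, there exists $C>0$ such that $\sup_{\bz\in\sD^N}\E_{\bz}[\tau_\infty]\le e^{CN}$ for all $N\ge2$.
\end{thm}

For the lower bound we use \cite[Theorem 5.1]{GLNW}, which states the following under \textbf{[$b${\tiny lip}]} alone. There are a unique quasi-stationary distribution $\mu$ on $\sD$, a bounded continuous function $\psi>0$ with $\mu(\psi)=1$, and constants $\kappa,\kappa',c_0>0$ such that, for every probability measure $\pi$ on $\sD$, every $t>0$ and every Borel function $f:\sD\to[0,1]$,
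\begin{equation}\label{eq.qsd}
P_t^{\sD}\psi=e^{-\kappa t}\psi,\qquad\Big|\frac{\pi(P_t^{\sD}f)}{\pi(P_t^{\sD}1)}-\mu(f)\Big|\le\frac{c_0e^{-\kappa't}}{\pi(\psi)} .
\end{equation}

\begin{thm}\label{th.3}
Assume {\rm\textbf{[$b${\tiny lip}]}} and let $a,\epsilon>0$. There exist $t_0,c,C>0$ such that for all $N\ge2$, all $\bz\in\sD^N$ with $\eta_0(\psi)\ge a$, all Borel $f:\sD\to[0,1]$ and all $t\ge t_0$,
$$\P_{\bz}\big[\tau_\infty\le t\ \text{ or }\ |\eta_t(f)-\mu(f)|>\epsilon\big]\le C\,t\,e^{-cN}.$$
Consequently, if $\sO$ is convex, there exist $c',C'>0$ such that $e^{c'N}\le\E_{\bz}[\tau_\infty]\le e^{C'N}$ for all large $N$ and all such $\bz$.
\end{thm}

\noindent
\textbf{Comments on Theorems~\ref{th.2} and~\ref{th.3}}. For kinetic processes, the classical program of proving that the stationary distribution of the $N$-particle system converges to $\mu$ cannot be carried out. What remains true is a metastable statement, on a time scale which is exponential in $N$ and no longer in convex domains. We do not identify the exponential rate. For domains which are neither convex nor $\mathcal C^2$, we obtain the alternative ii) of Theorem~\ref{th.1} but not almost sure explosion.

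\section{General kinetic processes: proof of Theorem~\ref{th.1}}

Throughout this section we assume \textbf{(H1)}.

\subsection{On the construction of the system}

\begin{lem}\label{le.atom}
For all $z\in\sD$ and $t>0$, $\P_z[\sigma=t]=0$.
\end{lem}

\begin{proof}
Let $(y_j)$ be dense in $\sE$ and set $\lambda=\sum_{j,n\ge1}2^{-j-n}P_{1/n}(y_j,\cdot)$. If $\lambda(A)=0$, the continuous function $P_{1/n}\mathbf 1_A$ vanishes on a dense set, hence everywhere. Thus $P_s(z,\cdot)\ll\lambda$ for all $s>0$ and all $z$. The finite measure $\int_{\sD}\lambda(dy)\P_y[\sigma\in\cdot]$ has at most countably many atoms. Choose $s\in(0,t)$ such that $t-s$ is not one of them. Then $\P_z[\sigma=t]=\E_z\big[\mathbf 1_{s<\sigma}\P_{Z_s}[\sigma=t-s]\big]=0$.
\end{proof}

Hence, almost surely, there are no simultaneous deaths and no jump occurs at a given deterministic time. We construct the system from independent Brownian motions $B^1,\dots,B^N$ and, for each particle, an independent sequence of uniform labels which designate its successive targets.

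A \emph{driver} is a continuous path $\beta:[0,\infty)\to\R^q$ with $\beta_0=0$. For $z\in\sD$, let $(x^\beta_t,v^\beta_t,w^\beta_t)$ solve the integral form of \eqref{eq.gen} from $z$ with $B$ replaced by $\beta$. Let $[0,\sigma^\beta)$ be its maximal interval of existence in $\sD$.

The \emph{ancestral line} of particle $i$ at a time $t<\tau_\infty$ is obtained by following this particle backwards in time, and switching to the target at each of the jumps encountered. It is a continuous path in $\sD$ starting from one of the points $z_j$. It solves the above equation with a driver obtained by concatenating increments of $B^1,\dots,B^N$.

\subsection{The splitting along one ancestral line}

\begin{defn}\label{de.bal}
Let $\theta>0$. A driver is $\theta$-small if $\sup_{t\ge0}|\beta_t|\le64\sqrt\theta$. A state $z\in\sD$ is $\theta$-ballistic if there is a Borel function $g:\sO\to(0,\infty)$, which may depend on $z$, such that for every $\theta$-small driver $\beta$,
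$$\sigma^\beta\le\theta\qquad\text{and}\qquad g(x_t^\beta)\le\sigma^\beta-t\le4g(x_t^\beta)\quad\text{for all }t\in[0,\sigma^\beta).$$
\end{defn}

In words, as long as the noise is small, the remaining lifetime is known in advance up to a factor $4$.

Let $z$ be $\theta$-ballistic and let $\beta$ be any driver. We define \emph{windows} $[a_j,a_{j+1}]$ as follows. Set $a_0=0$ and $n_{-1}=1$. If $a_j<\sigma^\beta$, let $n_j$ be the smallest integer $n\ge n_{j-1}$ such that $\theta2^{-n}\le g(x^\beta_{a_j})/2$, and set $a_{j+1}=a_j+\theta2^{-n_j}$. We call $n_j$ the \emph{level} of the window. Levels are nondecreasing, so the left endpoint of a window is a multiple of its length. The window \emph{fails} at the first time $r\in[a_j,a_{j+1}]$, if any, at which
$$|\beta_r-\beta_{a_j}|=\sqrt\theta\,2^{-n_j/3}.$$
A window is determined by the path up to its left endpoint.

\begin{lem}\label{le.win}
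Let $z$ be $\theta$-ballistic, let $\beta$ be a driver, and let $t\le\sigma^\beta$ be finite. Assume that no window fails during $[0,t)$. Then:
\begin{enumerate}
\item[(a)] If $t<\sigma^\beta$, then $t<\theta$.
\item[(b)] Every window which begins in $[0,t]$ is contained in $[0,\theta]$. If $t$ belongs to such a window, then $t<\sigma^\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t'$ be the minimum of $t$ and of the first time at which $|\beta|=64\sqrt\theta$. Let $\beta'$ be $\beta$ stopped at $t'$, and set $\sigma'=\sigma^{\beta'}$. Since $\beta'$ is $\theta$-small, $\sigma'\le\theta$. The two solutions agree on $[0,t')$. Hence $t'\le\sigma'$, and $t'<\sigma'$ if and only if $t'<\sigma^\beta$.

Let $[a,a+u]$ be a window with $a\le t'$. Then $u\le g(x^\beta_a)/2\le(\sigma'-a)/2$, so the window ends strictly before $\sigma'$. Suppose it is the first window of its level $n$. Then $g(x_a^\beta)<4u$: this follows from the minimality of $n$ if $n\ge2$, and from $g(x_a^\beta)\le\theta=2u$ if $n=1$. Therefore $\sigma'-a<16u$.

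It follows that at most $16$ windows of each level begin in $[0,t']$, and that these windows can accumulate only at $\sigma'$. They thus cover $[0,t')$, and
$$|\beta_{t'}|\le16\sqrt\theta\sum_{n\ge1}2^{-n/3}<62\sqrt\theta .$$
Hence $t'=t$. Both assertions now follow, since $\sigma'\le\theta$ and the windows end strictly before $\sigma'$.
\end{proof}

\subsection{From one line to $N$ particles}
We use two elementary facts. First, by Jensen's inequality, a product of powers, with exponents at least $1$, of independent nonnegative bounded martingales is a submartingale. Second, for $n\ge1$ and $h_1,\dots,h_n\in[0,1]$, the inequality between arithmetic and geometric means gives
\begin{equation}\label{eq.amgm}
\frac1n\sum_{j=1}^n\Big(h_j\prod_{i=1}^nh_i\Big)^{\frac N{n+1}}\ \ge\ \prod_{i=1}^nh_i^{\frac N{n+1}(1+\frac1n)}=\prod_{i=1}^nh_i^{\frac Nn}.
\end{equation}
So the quantity $\prod_ih_i^{N/n}$, attached to a group of $n$ particles, does not decrease in mean when a uniformly chosen member of the group is duplicated. Set
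$$p_n=\P\Big[\sup_{r\le1}|B_r|<2^{n/6}\Big],\qquad C_0=-\s_{n\ge1}2^n\log p_n ,$$
where $\sum$ is denoted by $\s$ in this display only.\footnote{That is, $C_0=-\sum_{n\ge1}2^n\log p_n$.}
The constant $C_0$ is finite, since $p_n>0$ and $1-p_n\le4q\exp(-2^{n/3}/(2q))$.

\begin{prop}\label{pr.main}
If $z_1,\dots,z_N$ are $\theta$-ballistic, then $\P_{\bz}[\tau_\infty\le\theta]\ge e^{-C_0N}$.
\end{prop}

\begin{proof}
Each ancestral line carries the windows defined above, with the function $g$ of its starting point. A reborn particle inherits the current window of its target.
\medskip

\noindent
\textbf{Step 1.} We define a functional of the system. Fix $n_*\ge1$. Let $\mathcal I$ be the finite family of the intervals $[j\theta2^{-n},(j+1)\theta2^{-n}]\subset[0,\theta]$ with $1\le n\le n_*$. For $I=[a_I,b_I]\in\mathcal I$ of level $n$, $t\in I$ and $y\in\R^q$, set
$$h_I(t,y)=\P\Big[\sup_{r\le b_I-t}|y+B_r|<\sqrt\theta\,2^{-n/3}\Big].$$
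By scaling, $p_I:=h_I(a_I,0)=p_n$.

Let $S$ be the first time at which a window of level at most $n_*$ fails on some line. Let $t\le\theta$ with $t<S\wedge\tau_\infty$. If the current window of a line has level at most $n_*$, so do all its previous windows. None of them has failed, and Lemma~\ref{le.win} applies to this line. In particular its window belongs to $\mathcal I$.

Let $\mathcal C_I(t)$ be the set of particles whose line has $I$ as a window, with $a_I\le t<b_I$, and let $N_I(t)$ be its cardinality. The sets $\mathcal C_I(t)$ are disjoint. For $i\in\mathcal C_I(t)$, let $Y^i_t$ be the increment over $[a_I,t]$ of the driver of its line. Define
$$G_t=\prod_{I:\,a_I>t}p_I^N\ \prod_{I:\,N_I(t)\ge1}\ \prod_{i\in\mathcal C_I(t)}h_I(t,Y_t^i)^{N/N_I(t)},$$
and $G_t=0$ for $t\ge S$. Then $0\le G\le1$ and $G_0\ge\prod_{I\in\mathcal I}p_I^N\ge e^{-C_0N}$.
\medskip

\noindent
\textbf{Step 2.} We check that, for every $k$, $G$ is a submartingale up to time $\theta\wedge\tau_k$. Call grid times the multiples of $\theta2^{-n_*}$. Almost surely no jump occurs at a grid time. There are three cases.
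\begin{enumerate}
\item[\textbf-] Between grid times and jump times, the sets $\mathcal C_I$ are constant. The processes $h_I(t,Y_t^i)$, stopped at the failure of their window, are continuous martingales driven by distinct Brownian motions. They vanish at this failure. Since $N/N_I\ge1$, $G$ is a submartingale there.
\item[\textbf-] At a grid time, the factors of the windows which end are removed. For each $I$ which begins, the factor $p_I^N$ is replaced by $\prod_{i\in\mathcal C_I}h_I(a_I,0)^{N/N_I}=p_I^N$ if $N_I\ge1$, and by $1$ otherwise. So $G$ does not decrease.
\item[\textbf-] At a jump time before $S$, the dying particle belongs to no $\mathcal C_I$, by Lemma~\ref{le.win}(b). If its target belongs to no $\mathcal C_I$, then $G$ is unchanged. Conditionally on the target belonging to $\mathcal C_I$, it is uniform in $\mathcal C_I$. Only the factor of $I$ changes, and by \eqref{eq.amgm} it does not decrease in mean.
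\end{enumerate}
\medskip

\noindent
\textbf{Step 3.} By Step 2,
$$\P_{\bz}[S>\theta\wedge\tau_k]\ge\E_{\bz}[G_{\theta\wedge\tau_k}]\ge e^{-C_0N}.$$
These events decrease as $k$ and $n_*$ increase. Hence, with probability at least $e^{-C_0N}$, no window of any line fails before $\theta\wedge\tau_\infty$. On this event, no line is alive at time $\theta$, by Lemma~\ref{le.win}(a). This means that $\tau_\infty\le\theta$.
\end{proof}

\subsection{On the existence of ballistic states}

\begin{lem}\label{le.lip}
Assume {\rm\textbf{[$\sO${\tiny lip}]}}. There exist $\theta>0$ and a nonempty open set $A\subset\sD$ all of whose points are $\theta$-ballistic.
\end{lem}

\begin{proof}
Reduce $r$ so that $\{|x|\le r\}\subset\sO_*$. Let $e_d$ be the last basis vector and set $\omega=1/(2+2\,{\rm Lip}(\Gamma))$. Let $M$ bound $|F|$ on the compact set
$$\mathcal K=\{|x|\le r,\ |(v,w)-(e_d,0)|\le\omega\}.$$
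Choose $\theta<r/4$ such that $M\theta+64|\Sigma|\sqrt\theta<\omega/2$. With $\Delta(x)=\Gamma(x')-x_d$, set
$$A=\{|x|<r/2,\ 0<\Delta(x)<\theta/2,\ |(v,w)-(e_d,0)|<\omega/2\}.$$
A solution started in $A$ with a $\theta$-small driver stays in the interior of $\mathcal K$ during $[0,\theta]$. Along it, $\Delta$ decreases at a rate between $1/2$ and $3/2$. The solution leaves $\sD$ exactly when $\Delta$ vanishes, which happens before time $\theta$. At any earlier time, its remaining lifetime lies between $2\Delta/3$ and $2\Delta$. We may thus take $g=2\Delta/3$ where $\Delta>0$, and $g=1$ elsewhere.
\end{proof}

\subsection{A concentration inequality}

\begin{lem}\label{le.conc}
Let $t>0$, $\bz\in\sD^N$, and assume $p:=\eta_0(P_t^{\sD}1)>0$. Then $\P_{\bz}[\tau_\infty\le t]\le2e^{-Np^2/48}$. Moreover, for every Borel $f:\sD\to[0,1]$ and $\epsilon\in(0,1]$,
$$\P_{\bz}\Big[\tau_\infty\le t\ \text{ or }\ \Big|\eta_t(f)-\frac{\eta_0(P^{\sD}_tf)}p\Big|>\frac\epsilon2\Big]\le4e^{-N\epsilon^2p^2/768}.$$
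\end{lem}

\begin{proof}
Let $|\lambda|\le1/2$ and $f_r=P^{\sD}_{t-r}f$, with $f_r=0$ at a dead particle. Set
$$M_r(f)=\zeta_r\,\eta_r(f_r),\qquad H_r=\prod_{i=1}^N\big(1+\lambda\zeta_rf_r(Z_r^i)\big).$$
By independence and the strong Markov property, the mean of $H$ is conserved from one rebirth up to the next death, or up to time $t$. At a death, write $a_j=\lambda\zeta_{r-}f_r(Z_r^j)$ for the $N-1$ survivors. The rebirth multiplies $H$, in mean, by
$$\prod_j\Big(1-\frac{a_j}{N(1+a_j)}\Big)\Big(1+\frac1N\sum_ja_j\Big)\le\exp\Big(\frac1N\sum_j\frac{a_j^2}{1+a_j}\Big)\le e^{2\lambda^2\zeta_{r-}^2}.$$
Since $\sum_{k\ge0}(1-1/N)^{2k}\le N$, we get $\E_{\bz}[H_{t\wedge\tau_k}]\le e^{2\lambda^2N}H_0$ for every $k$. As $a-a^2\le\log(1+a)\le a$ for $|a|\le1/2$, it follows that
$$\E_{\bz}\big[e^{\lambda N(M_{t\wedge\tau_k}(f)-M_0(f))}\big]\le e^{3\lambda^2N}.$$
Taking $\lambda=\pm y/6$ with $y\in(0,1]$ yields
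\begin{equation}\label{eq.dev}
\P_{\bz}\big[|M_{t\wedge\tau_k}(f)-M_0(f)|\ge y\big]\le2e^{-Ny^2/12}.
\end{equation}
Choose $k$ with $(1-1/N)^k\le p/2$. We have $M_0(1)=p$, and $M_{\tau_k}(1)\le p/2$ on $\{\tau_k\le t\}$. The first claim follows from \eqref{eq.dev} with $y=p/2$.

For the second claim, apply \eqref{eq.dev} to $f$ and to $1$ with $y=\epsilon p/8$. Outside the two exceptional events we have $t<\tau_k$, and $\eta_t(f)=M_t(f)/M_t(1)$ differs from $M_0(f)/p$ by at most $2y/(p-y)\le\epsilon/2$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th.1}}
For a fixed driver, the solution depends continuously on its initial condition on compact subintervals of $[0,\sigma^\beta)$. By Fatou's lemma, $P_t^{\sD}(\cdot,A)$ is thus lower semicontinuous for every open set $A\subset\sD$.

Take $A$ and $\theta$ from Lemma~\ref{le.lip}. By \textbf{(H2)}, there is $T_1$ such that $c_1:=\inf_KP^{\sD}_{T_1}(\cdot,A)>0$. With probability at least $c_1^N$, no particle dies before $T_1$ and all are in $A$ at that time. Proposition~\ref{pr.main} then gives the lower bound in \eqref{eq.th1}, with $T=T_1+\theta$.

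Applying \textbf{(H2)} repeatedly to a relatively compact open set and its closure, we see that $P_t^{\sD}1>0$ on $\sD$ for all $t$. Hence $\inf_KP_T^{\sD}1>0$, and Lemma~\ref{le.conc} gives the upper bound.

Item i) follows, because a system started from a stationary distribution cannot explode. For item ii), let $S_n$ be the first time in $[n,\tau_\infty)$ at which the configuration is in $K^N$, and $S_n=\infty$ if there is none. By the strong Markov property,
$$e^{-CN}\,\P_{\bz}[S_n<\infty]\le\P_{\bz}[n<\tau_\infty<\infty]\longrightarrow0\quad\text{as }n\to\infty .$$
It remains to let $K$ run through an exhausting sequence of compact sets. \qed

\section{Kinetic Langevin process: proof of Theorem~\ref{th.2}}

We assume \textbf{[$b${\tiny lip}]} and write $D={\rm diam}\,\sO$. By the Markov property, it is enough to find $T>0$ such that
\begin{equation}\label{eq.goal}
\inf_{\bz\in\sD^N}\P_{\bz}[\tau_\infty\le T]>0,
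\end{equation}
with $T$ independent of $N$ and a lower bound $e^{-CN}$ in the convex case. The new issue is that the particles may start arbitrarily close to the boundary, or arbitrarily fast.

\subsection{Preliminary estimates}
The first lemma lets the descendants of one particle take over the population. Let $\sigma_i$ be the exit time of the solution started at $z_i$ and driven by $B^i$.

\begin{lem}\label{le.merge}
Let $t>0$ and let $\mathcal B\subset\sD$ be a Borel set. Conditionally on $(\sigma_i)_{i\ge2}$, the following event has probability at least $e^{-N}P_t^{\sD}(z_1,\mathcal B)^N$: the only jumps in $[0,t]$ occur at those times $\sigma_i$, $i\ge2$, which are at most $t$, and at time $t$ particle $1$ and all reborn particles are in $\mathcal B$.
\end{lem}

\begin{proof}
Let $t_1<\dots<t_l$ be the times $\sigma_i\le t$, $i\ge2$, so that $l\le N-1$. Call \emph{family} the set made of particle $1$ and of the particles already reborn. The probability that the label used at each time $t_j$ designates one of the $j$ members of the family is
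$$\prod_{j=1}^l\frac j{N-1}\ge\frac{(N-1)!}{(N-1)^{N-1}}\ge e^{-N}.$$
Condition on this event. The motion $B^1$ and the increments of $B^i$ after $\sigma_i$ are independent Brownian motions, independent of the conditioning. So, until one of its members dies, the family is a system of independent diffusions in which a uniformly chosen member is duplicated at each $t_j$.

In this auxiliary system, send dead members to a cemetery. Set $h(r,\cdot)=P^{\sD}_{t-r}(\cdot,\mathcal B)$, with $h=0$ at the cemetery, and let $n_r\le N$ be the size of the family. By Jensen's inequality between the times $t_j$, and by \eqref{eq.amgm} at these times, the mean of $\prod_ih(r,Z_r^i)^{N/n_r}$ is nondecreasing in $r$. It starts from $P_t^{\sD}(z_1,\mathcal B)^N$. At $r=t$, it is the probability that all members are alive and in $\mathcal B$.
\end{proof}

Combining this with Proposition~\ref{pr.main} gives the following.

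\begin{cor}\label{co.merge}
Let $\mathcal B$ be a Borel set of $\theta$-ballistic states and let $c\in(0,1]$. If $P_t^{\sD}(z_1,\mathcal B)\ge c$ and $\P_{z_i}[\sigma\le t]\ge c$ for all $i\ge2$, then
$$\P_{\bz}[\tau_\infty\le t+\theta]\ge\big(c^2e^{-1-C_0}\big)^N.$$
\end{cor}

We use Girsanov's theorem in the following form. Let $h$ be adapted with $\int_0^t|h_r|^2dr\le H$, and let $\Q$ be the law under which $\tilde B=B-\int_0^\cdot h_r\,dr$ is a Brownian motion on $[0,t]$. By the Cauchy-Schwarz inequality, for every event $\mathcal A$ determined by time $t$,
\begin{equation}\label{eq.gir}
\P[\mathcal A]\ge e^{-H}\,\Q[\mathcal A]^2 .
\end{equation}
When $b=0$, $x_t$ is a nondegenerate Gaussian vector whose covariance does not depend on $z$. As $\sO$ and $b$ are bounded, \eqref{eq.gir} gives
\begin{equation}\label{eq.kill}
\inf_{z\in\sD}\P_z[\sigma\le t]>0,\qquad\forall t>0 .
\end{equation}

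Finally, set $\phi(r)=\int_0^re^{-\gamma s}ds$. The solution started at $(x,v)$ with driver $\beta$ satisfies
\begin{equation}\label{eq.sol}
v_r=e^{-\gamma r}(v+e_r),\qquad x_r=x+\phi(r)v+\int_0^re^{-\gamma s}e_s\,ds,
\end{equation}
where $e_r=\int_0^re^{\gamma s}\big(b(x_s)\,ds+\sqrt2\,d\beta_s\big)$. Integrating by parts, we obtain
\begin{equation}\label{eq.vel}
|e_r|\le e^{\gamma r}\Big(\|b\|_\infty r+3\sup_{[0,r]}|\beta|\Big),\qquad|v_r-v|\le(\gamma|v|+\|b\|_\infty)r+3\sup_{[0,r]}|\beta| .
\end{equation}

\subsection{The case when $\sO$ is convex}
In this subsection $\rho(x)={\rm dist}(x,\R^d\setminus\sO)$, which is concave on $\overline{\sO}$, and $T_*=D^{2/3}$. No constant depends on $N$. For $z=(x,v)\in\sD$, let $\mathsf s(z)=\inf\{r>0:x+rv\notin\sO\}$. For $\epsilon,t>0$, set
$$\mathcal B_t=\big\{z\in\sD:\ \rho(x)\ge t^{3/2}/2,\ \ \mathsf s(z)\le\epsilon t\big\}.$$

\begin{lem}\label{le.cvx1}
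There exists $\epsilon\in(0,1/2]$ such that, for all $t\in(0,T_*]$, the states of $\mathcal B_t$ are $2\epsilon t$-ballistic.
\end{lem}

\begin{proof}
Let $z\in\mathcal B_t$, $\theta=2\epsilon t$ and $\mathsf s=\mathsf s(z)$. Let $\mathsf p$ be the gauge of the convex set $\sO-x$. It is convex, positively homogeneous and $\rho(x)^{-1}$-Lipschitz. Moreover $\sO=x+\{\mathsf p<1\}$ and $\mathsf p(v)=1/\mathsf s$.

For a $\theta$-small driver, \eqref{eq.vel} gives $|e_r|\le C_1\sqrt\theta$ on $[0,\theta]$, where $C_1$ depends only on $\gamma$, $\|b\|_\infty$ and $T_*$. We have
$$\alpha:=\mathsf s\,C_1\sqrt\theta/\rho(x)\le2\sqrt2\,C_1\epsilon^{3/2}.$$
Choose $\epsilon$ such that the right-hand side is at most $1/12$ and $e^{-2\gamma\epsilon T_*}\ge2/3$.

By \eqref{eq.sol}, $x_r-x=\phi(r)(v+\bar e_r)$ with $|\bar e_r|\le C_1\sqrt\theta$. For almost every $r\in(0,\theta)$, the derivative of the Lipschitz function $r\mapsto\mathsf p(x_r-x)$ equals $e^{-\gamma r}\xi\cdot(v+e_r)$, where $\xi$ is a subgradient of $\mathsf p$ at $x_r-x$. Now $|\xi|\le1/\rho(x)$, and $\xi\cdot(v+\bar e_r)=\mathsf p(v+\bar e_r)$ by homogeneity. Hence
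$$|\xi\cdot(v+e_r)-1/\mathsf s|\le3\alpha/\mathsf s,$$
and the derivative lies between $1/(2\mathsf s)$ and $2/\mathsf s$. Thus $\sigma^\beta\le2\mathsf s\le\theta$, and $g(y)=\mathsf s\,(1-\mathsf p(y-x))/2$ satisfies Definition~\ref{de.bal}.
\end{proof}

We fix this $\epsilon$. For $z\in\sD$, let $\st(z)$ be the smallest $t>0$ such that $\rho(x+\phi(t)v)=t^{3/2}$. It exists by continuity, and $\st(z)\le T_*$.

\begin{lem}\label{le.cvx2}
There exists $c>0$ such that for all $z\in\sD$, with $t=\st(z)$,
$$\P_z[\sigma\le t]\ge c\qquad\text{and}\qquad P_t^{\sD}(z,\mathcal B_t)\ge c .$$
\end{lem}

\begin{proof}
Let $y=x+\phi(t)v\in\sO$. A supporting hyperplane at a boundary point nearest to $y$ gives a unit vector $n$ such that
\begin{equation}\label{eq.half}
\sO\subset\{y':\ (y'-y)\cdot n<t^{3/2}\}.
\end{equation}
Let $\chi\in\mathcal C^1([0,1])$ with $\chi(0)=0$, and let $\delta>0$. We claim that the event
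$$\mathcal A=\Big\{\sup_{r\le t}\big|e_r-\sqrt t\,\chi(r/t)\,n\big|\le\delta\sqrt t\Big\}$$
has a probability bounded below uniformly in $z$. Indeed, apply \eqref{eq.gir} with
$$\sqrt2\,h_r=e^{-\gamma r}t^{-1/2}\chi'(r/t)\,n-b(x_r),\qquad H=\|\chi'\|_\infty^2+\|b\|^2_\infty T_* .$$
Under $\Q$, $e_r-\sqrt t\,\chi(r/t)n=\sqrt2\int_0^re^{\gamma s}d\tilde B_s$ is a Brownian motion run for a time at most $2e^{2\gamma T_*}t$. The claim follows by scaling.

First take $\chi(s)=4e^{\gamma T_*}s$ and $\delta=1$. On $\mathcal A$, \eqref{eq.sol} gives $(x_t-y)\cdot n\ge t^{3/2}$. So $\sigma\le t$ by \eqref{eq.half}.

Next take $\delta=1/4$ and $\chi(s)=Ms^{4M}$, with $M=1+e^{\gamma T_*}(1+2/\epsilon)$. Note that $\int_0^s\chi\le s/4$. On $\mathcal A$, we thus have $|x_r-x-\phi(r)v|\le r\sqrt t/2$ for $r\le t$. By concavity of $\rho$ and of $\phi$,
$$\rho(x+\phi(r)v)\ge\frac{\phi(r)}{\phi(t)}\,t^{3/2}\ge r\sqrt t .$$
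Hence $\rho(x_r)\ge r\sqrt t/2$ on $[0,t]$. So $\sigma>t$ and $\rho(x_t)\ge t^{3/2}/2$.

Applying \eqref{eq.half} to $y'=x$ gives $v\cdot n>-t^{3/2}/\phi(t)\ge-e^{\gamma T_*}\sqrt t$. Therefore $v_t\cdot n\ge2\sqrt t/\epsilon$ on $\mathcal A$. Since $x_t$ is within $\frac32t^{3/2}$ of the hyperplane in \eqref{eq.half}, we get $\mathsf s(Z_t)\le\epsilon t$. Thus $Z_t\in\mathcal B_t$.
\end{proof}

Given $\bz\in\sD^N$, relabel the particles so that $t=\st(z_1)$ is the largest of the $\st(z_i)$. By the last two lemmas, Corollary~\ref{co.merge} applies with $\mathcal B=\mathcal B_t$ and $\theta=2\epsilon t$. Hence $\P_{\bz}[\tau_\infty\le2T_*]\ge e^{-CN}$. This proves Theorem~\ref{th.2} in the convex case.

\subsection{The case when $\partial\sO$ is $\mathcal C^2$}
In this subsection $N$ is fixed, and constants may depend on it. By truncating the signed distance, we obtain $\rho\in\mathcal C^2(\R^d)$ with bounded first and second derivatives, such that $\sO=\{\rho>0\}$ and $|\nabla\rho|=1$ on $\{|\rho|\le r_0\}$ for some $r_0>0$. Set $\nu(z)=-\nabla\rho(x)\cdot v$ and $\nu_r=\nu(Z_r)$, so that
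\begin{equation}\label{eq.rho}
\rho(x_r)=\rho(x)-r\nu_0-\int_0^r(\nu_s-\nu_0)\,ds .
\end{equation}
For $z\in\sD$, we now let $\st(z)$ be the unique $t>0$ such that $\rho(x)-t\nu(z)=t^{3/2}$. Then
\begin{equation}\label{eq.lin}
\nu(z)>-\sqrt{\st(z)},\qquad\rho(x)-r\nu(z)\ge r\sqrt{\st(z)}\quad\text{for }0\le r\le\st(z).
\end{equation}

Fix $L\ge64$ such that $\P[\sup_{r\le1}|B_r|\le L]\ge1/2$. By \eqref{eq.vel}, there is a constant $C_2$ with the following property. If $R\ge1$, $|v|\le R$, $u\le1$ and $\sup_{[0,u]}|\beta|\le L\sqrt u$, then
\begin{equation}\label{eq.nu}
|v_r-v|\le2C_2R,\qquad|\nu_r-\nu_0|\le C_2(R^2u+\sqrt u),\qquad\forall r\le u .
\end{equation}
If in addition $u\le\st(z)$ and $C_2(R^2u+\sqrt u)\le\sqrt{\st(z)}/2$, then \eqref{eq.rho}--\eqref{eq.nu} give
\begin{equation}\label{eq.surv}
\P_z\Big[\sigma>u,\ \rho(x_u)\ge u\sqrt{\st(z)}/2,\ |v_u|\le(1+2C_2)R\Big]\ge\frac12 .
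\end{equation}

\subsubsection{The boundary layer}

\begin{lem}\label{le.layer}
For every $\Lambda>0$ there exist $t_\Lambda\in(0,1]$ and $c>0$ with the following property. If $R\ge1$, and if $|v_i|\le R$ and $\st(z_i)\le\min(t_\Lambda,\Lambda R^{-4})$ for all $i$, then $\P_{\bz}[\tau_\infty\le2]\ge c$.
\end{lem}

\begin{proof}
Let $z$ be one of the $z_i$ and let $t=\st(z)$. Note that $R^2t\le\sqrt{\Lambda t}$ and $Rt\le\Lambda^{1/4}t^{3/4}$. Set $M=4+2C_2(4\sqrt\Lambda+1)$ and
$$\mathcal B=\{z'=(x',v')\in\sD:\ |v'|\le2R,\ \rho(x')\le2t^{3/2},\ \nu(z')\ge M\sqrt t\}.$$
From $z'\in\mathcal B$ and with a $t$-small driver, \eqref{eq.nu} shows that $\nu_r\in[\nu(z')/2,3\nu(z')/2]$ on $[0,t]$. The exit then occurs before time $2\rho(x')/\nu(z')\le t$. So $z'$ is $t$-ballistic, with $g=2\rho/(3\nu(z'))$.

Let $\chi\in\mathcal C^1([0,1])$ with $\chi(0)=0$, and let $\delta>0$. We claim that, if $t_\Lambda$ is small enough, the event
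$$\mathcal A=\Big\{\sup_{r\le t}|v_r-v|<1,\ \ \sup_{r\le t}\big|\nu_r-\nu_0-\sqrt t\,\chi(r/t)\big|\le\delta\sqrt t\Big\}$$
has a $\P_z$-probability bounded below in terms of $\Lambda$, $\chi$ and $\delta$.

Let $S$ be the first time at which $|v_r-v|=1$. Since $\rho(x)\le CRt+t^{3/2}$, the path stays in $\{|\rho|\le r_0\}$ until $S\wedge t$ when $t_\Lambda$ is small. So $n_r=-\nabla\rho(x_{r\wedge S})$ is a unit vector for $r\le t$. Before $S\wedge t$, we have $d\nu_r=A_r\,dr+\sqrt2\,n_r\cdot dB_r$ with $|A_r|\le CR^2$. Apply \eqref{eq.gir} with
$$\sqrt2\,h_r=\mathbf 1_{r<S}\,\big(t^{-1/2}\chi'(r/t)-A_r\big)\,n_r,\qquad H=\|\chi'\|_\infty^2+C^2\Lambda .$$
Under $\Q$, $W=\int_0^\cdot n_r\cdot d\tilde B_r$ is a real Brownian motion, and $\nu_r=\nu_0+\sqrt t\,\chi(r/t)+\sqrt2\,W_r$ until $S\wedge t$. For $L'$ large in terms of $\delta$, the event
$$\Big\{\sqrt2\sup_{r\le t}|W_r|\le\delta\sqrt t,\ \ \sup_{r\le t}|\tilde B_r|\le L'\sqrt t\Big\}$$
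has a $\Q$-probability bounded below in terms of $\delta$. On this event, for $r\le S\wedge t$,
$$|v_r-v|\le CRt+\sqrt{2Ht}+\sqrt2L'\sqrt t .$$
This is less than $1$ if $t_\Lambda$ is small. Hence $S>t$ and $\mathcal A$ holds, which proves the claim.

With $\chi(s)=4s$ and $\delta=1$, \eqref{eq.rho} gives $\rho(x_t)\le0$ on $\mathcal A$, so $\sigma\le t$. With $\chi(s)=M's^{4M'}$, $M'=M+2$ and $\delta=1/4$, \eqref{eq.rho} and \eqref{eq.lin} give on $\mathcal A$:
$$\rho(x_r)\ge r\sqrt t/2\ \text{ for }r\le t,\qquad\rho(x_t)\le2t^{3/2},\qquad\nu_t\ge M\sqrt t .$$
So $\sigma>t$ and $Z_t\in\mathcal B$. We conclude with Corollary~\ref{co.merge}, taking for particle $1$ a particle with the largest $\st(z_i)$.
\end{proof}

\subsubsection{The system at low energy}

\begin{lem}\label{le.low}
For every $R\ge1$ there exist $T,c>0$ such that $\P_{\bz}[\tau_\infty\le T]\ge c$ whenever $|v_i|\le R$ for all $i$.
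\end{lem}

\begin{proof}
Let $t_*=\min(t_\Lambda,R^{-4})$ with $\Lambda=1$. If $\st(z_i)\le t_*$ for all $i$, we use Lemma~\ref{le.layer}. Otherwise, say $\st(z_1)>t_*$. Choose $u\le t_*$ such that $C_2(R^2u+\sqrt u)\le\sqrt{t_*}/2$. By \eqref{eq.surv}, $P_u^{\sD}(z_1,K)\ge1/2$ for a compact set $K\subset\sD$ which depends only on $R$.

The domain satisfies \textbf{[$\sO${\tiny lip}]}. Take $A$ from Lemma~\ref{le.lip}, and $T_1$ such that $\inf_KP^{\sD}_{T_1}(\cdot,A)>0$. In view of \eqref{eq.kill}, Corollary~\ref{co.merge} applies with $t=u+T_1$ and $\mathcal B=A$.
\end{proof}

\subsubsection{The system at high energy}
A line with speed of order $R$ can survive for a time $T_R=3D/R$ only if its noise is of order $R$. We show that this requires a number of jumps of order $R^3$, which forces the system into the boundary layer.

\begin{lem}\label{le.high}
There exist $\Lambda,R_0>0$ with the following property. If $R\ge R_0$ and $|v_i|\le R$ for all $i$, then with probability at least $1-1/R$ one of the following holds.
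\begin{enumerate}
\item[(1)] At some time $\tau_j\le T_R$, $j\ge0$, all speeds are at most $2R$ and $\st(Z^i_{\tau_j})\le\Lambda R^{-4}$ for all $i$.
\item[(2)] We have $T_R<\tau_\infty$, and at time $T_R$ all speeds are at most $3R/5$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l=\lfloor c_1R^3\rfloor$ and $k=lN$, where $c_1>0$ is chosen in Step 1.
\medskip

\noindent
\textbf{Step 1.} Let $\mathcal A_1$ be the event that the driver of some line reaches the norm $R/100$ by time $T_R\wedge\tau_k$. Let $\beta^i_t$ be the current value of the driver of the line of particle $i$. For a unit vector $n$ and $\lambda>0$, the process
$$\zeta_t\sum_{i=1}^N\exp\big(\lambda\,n\cdot\beta_t^i-\lambda^2t/2\big)$$
is a nonnegative supermartingale up to $\tau_k$. Indeed, it is a martingale between jumps. A death removes one term, and the rebirth multiplies the remaining sum, in mean, by $(1-\frac1N)(1+\frac1{N-1})=1$.

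We have $\zeta_t\ge2^{-k}$ for $t\le\tau_k$. Apply the maximal inequality to the $2d$ signed coordinate vectors $n$, with $\lambda=R/(100\sqrt d\,T_R)$. This gives
$$\P_{\bz}[\mathcal A_1]\le2dN\,2^k\exp\Big(-\frac{R^3}{6\cdot10^4\,dD}\Big).$$
We fix $c_1$ so small that this is at most $1/(2R)$ for large $R$. Outside $\mathcal A_1$ and for large $R$, \eqref{eq.vel} shows that the velocity along each line stays within $R/10$ of its initial value up to time $T_R\wedge\tau_k$.
\medskip

\noindent
\textbf{Step 2.} Let $c_N=(2e)^{-N}$ and $u=\Lambda_1R^{-4}$. We choose $\Lambda_1$ so that $T_R/u\le c_Nl/2$ for large $R$. We then choose $\Lambda\ge\Lambda_1$ with $C_2(4\Lambda_1+\sqrt{\Lambda_1})\le\sqrt\Lambda/2$.

Call a configuration \emph{slow} if all its speeds are at most $2R$ and $\st(z_i)>\Lambda R^{-4}$ for some $i$. By \eqref{eq.surv}, applied with $2R$ in place of $R$, this particle survives up to time $u$ with probability at least $1/2$. Lemma~\ref{le.merge} with $\mathcal B=\sD$ shows that $\tau_N>u$ with probability at least $c_N$ from a slow configuration.

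Let $\mathcal A_2$ be the event that $\tau_k\le T_R$ and that the configurations at the times $\tau_{jN}$, $0\le j<l$, are all slow. On $\mathcal A_2$, at most $T_R/u\le c_Nl/2$ of the $l$ increments $\tau_{(j+1)N}-\tau_{jN}$ exceed $u$. By the strong Markov property and the Azuma-Hoeffding inequality, $\P_{\bz}[\mathcal A_2]\le e^{-c_N^2l/2}$. This is at most $1/(2R)$ for large $R$.
\medskip

\noindent
\textbf{Step 3.} Suppose that none of $\mathcal A_1$, $\mathcal A_2$ and (1) occurs. By Step 1, speeds stay below $2R$ up to $T_R\wedge\tau_k$. If we had $\tau_k\le T_R$, all the configurations at the times $\tau_{jN}$, $j<l$, would be slow, and $\mathcal A_2$ would occur. Hence $T_R<\tau_k$.

A line with initial speed at least $R/2$ which is alive at time $T_R$ would have travelled a distance at least $\frac25RT_R>D$ in its initial direction. This is impossible. So all lines alive at time $T_R$ started with speed less than $R/2$, and (2) holds.
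\end{proof}

\subsubsection{End of the proof}
Increase $R_0$ so that $R_0\ge5$ and $\Lambda R_0^{-4}\le t_{16\Lambda}$. Let $\bz\in\sD^N$ have maximal speed $R$. We apply Lemma~\ref{le.high} successively with $R$, $\frac35R$, $(\frac35)^2R,\dots$, as long as these numbers are at least $R_0$ and (1) has not occurred. The sum of their inverses is at most $5/(2R_0)\le1/2$.

Hence, with probability at least $1/2$, within time $3D/2$ the system reaches a configuration of one of two kinds. Either (1) holds for some $R'\ge R_0$, and Lemma~\ref{le.layer} applies with $2R'$ and $16\Lambda$. Or all speeds are at most $R_0$, and Lemma~\ref{le.low} applies. The strong Markov property gives \eqref{eq.goal}. This completes the proof of Theorem~\ref{th.2}. \qed

\section{The system before explosion: proof of Theorem~\ref{th.3}}

We may assume $a\le1/2$ and $\epsilon\le1/(2\|\psi\|_\infty)$. Choose $t_0\ge1$ such that $c_0e^{-\kappa't_0}/a\le\epsilon/2$. Let $\eta_0(\psi)\ge a$ and $s\in[t_0,2t_0]$. By the first identity in \eqref{eq.qsd},
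$$\eta_0(P_s^{\sD}1)\ge\frac{a\,e^{-2\kappa t_0}}{\|\psi\|_\infty}.$$
Lemma~\ref{le.conc} and the inequality in \eqref{eq.qsd} thus give $c>0$ such that, for all Borel $f:\sD\to[0,1]$,
\begin{equation}\label{eq.step}
\P_{\bz}\big[\tau_\infty\le s\ \text{ or }\ |\eta_s(f)-\mu(f)|>\epsilon\big]\le4e^{-cN}.
\end{equation}
Take $f=\psi/\|\psi\|_\infty$ and $s=t_0$. Outside an event of probability at most $4e^{-cN}$, we have $t_0<\tau_\infty$ and $\eta_{t_0}(\psi)\ge1/2\ge a$. So the hypothesis on the initial configuration is restored at time $t_0$.

Now write $t=jt_0+s$ with $j\ge0$ an integer and $s\in[t_0,2t_0)$. Apply the last observation $j$ times, and then \eqref{eq.step} once. By the Markov property, the probability in the theorem is at most $4(j+1)e^{-cN}\le4te^{-cN}$.

Taking $t=e^{cN}/8$ shows that $\E_{\bz}[\tau_\infty]\ge e^{cN}/16$ for large $N$. The upper bound in convex domains is given by Theorem~\ref{th.2}. \qed

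\end{document}
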